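\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}

\title{Coverings over Tori without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burda proved that a covering over a torus is induced from a space of dimension
$k$ exactly when its monodromy group is a sum of $k$ cyclic groups. We give a
proof of about half a page which never puts the covering in normal form and
constructs no characteristic classes. We then recover his results on towers of
coverings and on Klein's resolvent problem over the algebraic torus.
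\end{abstract}

\tableofcontents

\section{Introduction}

This note simplifies the proof of the main theorem of Burda's article
\cite{Burda}. The theorem says that the least dimension of a space from which a
covering over a torus can be induced is the least number of generators of its
monodromy group, and that a torus attains this dimension. It is the topological
input to his lower bounds for the number of parameters in an algebraic equation.

Cohomological bounds on the number of parameters go back to Arnold
\cite{Arnold}. Buhler and Reichstein \cite{BR} obtained bounds that are valid
for rational transformations by algebraic means, and Burda obtained such bounds
topologically, by restricting a covering to a torus. Farb, Kisin and Wolfson
\cite{FKW} note an application of his result to congruence covers. They also use
products of degree one classes modulo $p$ to treat varieties other than tori.

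The proof in \cite{Burda} changes both the coordinates on the torus and the
fiber of the covering, so that the covering becomes a product of coverings of
circles. It then evaluates a characteristic class of coverings with labelled
monodromy on this product. Separate lemmas are needed to carry the change of
fiber and the labelling over to the space from which the covering is induced.
The closest later result that we know is Kuanyshov's computation \cite{Kuan} of
the cohomological dimension of an epimorphism from $\ZZ^n$ to an abelian group,
from which the lower bound can also be deduced. His proof again diagonalizes the
homomorphism. It splits off the free part and applies the K\"unneth formula to a
product of classifying spaces of cyclic groups.

Neither direction of the theorem needs a diagonal form. For the lower bound we
discard the covering and study only the inducing map. On a torus \emph{any}
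linearly independent classes of degree one have a non-zero product, so no
coordinates have to be chosen. For the upper bound we lift the monodromy to an
arbitrary integer matrix. The fiber stays the same throughout, so the matrix
need not be surjective and nothing has to be carried from one space to another.
Normal forms, equivalence of coverings, labellings and classifying spaces all
drop out, and the free and torsion parts are treated together.

We do not claim a new obstruction. Both the use of a cup product and the passage
to a covering of the target are ideas from \cite{Burda}. The simplification is
that, arranged as below, they require none of the rest of the apparatus. No
result of \cite{Burda} or \cite{Kuan} is assumed.

Section \ref{section:notations} lists the textbook facts that we use. The whole
proof of the main theorem is in section \ref{section:main}. The rest of the note
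is devoted to consequences: towers of coverings in section \ref{section:towers}
and Klein's resolvent problem in section \ref{section:klein}.

\section{Notations}
\label{section:notations}

\subsection{Spaces and their cohomology}
\label{section:spaces}

As in \cite{Burda}, a space has \textit{dimension at most $k$} if it has the
homotopy type of a CW-complex with no cells of dimension greater than $k$. A
covering space of such a complex is again such a complex, and its cohomology
vanishes in degrees greater than $k$.

We write $T^n=\RR^n/\ZZ^n$, so that $\pi_1(T^n)=\ZZ^n$, and
$\ZZ_m=\ZZ/m\ZZ$. Let $p$ be a prime. For a path connected space $Y$ there is a
natural identification $H^1(Y,\ZZ_p)=\Hom(\pi_1(Y),\ZZ_p)$. The ring
$H^*(T^n,\ZZ_p)$ is the exterior algebra on $H^1(T^n,\ZZ_p)$, also when $p=2$
(see \cite[sections 3.1 and 3.2]{Hatcher}).

\subsection{Coverings and monodromy}

The base of a covering is connected and has a base point. The total space may be
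disconnected and the number of sheets may be infinite. The fundamental group of
the base acts on the fiber $F$ by the \textit{monodromy representation} $M$. The
image of $M$ in the permutation group $S(F)$ is the \textit{monodromy group}.
The covering induced by a map $f$ has monodromy representation $M\circ f_*$.
Over a connected CW-complex every action of the fundamental group on a set comes
from a covering, and determines that covering up to isomorphism
\cite[section 1.3]{Hatcher}. A marked point in the total space just amounts to a
marked point of $F$.

\subsection{Abelian groups and their ranks}
\label{section:rank}

The \textit{rank} of a finitely generated abelian group $A$ will mean its least
number of generators. By the structure theorem
$$A\cong\ZZ_{m_1}\oplus\ldots\oplus\ZZ_{m_r},\qquad m_1|m_2|\ldots|m_r,$$
where each $m_i$ is either $0$ or at least $2$. Some prime $p$ divides all the
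$m_i$. For this prime $\Hom(A,\ZZ_p)$ has dimension $r$, so fewer than $r$
elements cannot generate $A$. Thus
\begin{equation}
\label{equation:rank}
\rk A=\dim\Hom(A,\ZZ_p)\quad\text{for some prime }p,
\end{equation}
and $A$ is a direct sum of $k$ cyclic groups (trivial ones are allowed) if and
only if $\rk A\leq k$.

\section{Coverings over a torus}

\subsection{The main theorem}
\label{section:main}

\begin{theorem}[Burda]
\label{theorem:main}
Let $\xi$ be a covering over $T^n$ with monodromy group $G$, and let $k\geq 0$.
The following are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is induced from a covering over a space of dimension at most
$k$;
\item[(b)] $G$ is a direct sum of $k$ cyclic groups;
\item[(c)] $\xi$ is induced from a covering over $T^k$.
\end{itemize}
\end{theorem}

We start with a statement about the inducing map alone.

\begin{lemma}
\label{lemma:image}
If $f:T^n\to Y$ is a map to a space of dimension at most $k$, then the group
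$A=f_*(\pi_1(T^n))$ has rank at most $k$.
\end{lemma}

\begin{proof}
We may take $Y$ to be a connected CW-complex of dimension at most $k$. The map
$f$ lifts to the covering of $Y$ with fundamental group $A$, which is a complex
of the same dimension. So we may assume that $\pi_1(Y)=A$.

Let $r=\rk A$. By \eqref{equation:rank} there is a prime $p$ for which
$H^1(Y,\ZZ_p)=\Hom(A,\ZZ_p)$ has a basis $a_1,\ldots,a_r$. Since $f_*$ is onto,
the classes $f^*a_i=a_i\circ f_*$ are linearly independent. Independent vectors
have a non-zero exterior product, so
$$f^*(a_1\cup\ldots\cup a_r)=f^*a_1\cup\ldots\cup f^*a_r\neq 0.$$
Hence $H^r(Y,\ZZ_p)\neq 0$ and $r\leq k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:main}]
Let $M:\ZZ^n\to G\subset S(F)$ be the monodromy representation of $\xi$.

(a)$\Rightarrow$(b). If $f$ is the inducing map, then $M$ factors through $f_*$.
Thus $G$ is a quotient of $f_*(\ZZ^n)$, and $\rk G\leq k$ by lemma
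\ref{lemma:image}.

(b)$\Rightarrow$(c). Choose an epimorphism $q:\ZZ^k\to G$. It is an action of
$\ZZ^k$ on $F$, and so defines a covering $\eta$ over $T^k$. Since $\ZZ^n$ is
free abelian, $M=q\circ V$ for some homomorphism $V:\ZZ^n\to\ZZ^k$. The integer
matrix $V$ defines a map $f:T^n\to T^k$ with $f_*=V$. The covering $f^*\eta$ has
monodromy representation $q\circ V=M$, so it is isomorphic to $\xi$.

(c)$\Rightarrow$(a). The torus $T^k$ has dimension $k$.
\end{proof}

\subsection{Domination and towers}
\label{section:towers}

Burda gives two refinements of the lower bound. Both follow by counting
generators. A covering $\xi'$ \textit{dominates} a covering $\xi$ with the same
base if its total space admits a surjective covering map onto that of $\xi$
which commutes with the projections.

\begin{corollary}
Let $\xi$ be a covering over $T^n$ with monodromy group $G$. If $\xi$ is
dominated by a covering $\xi'$ induced from a space of dimension at most $k$,
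then $\rk G\leq k$.
\end{corollary}

\begin{proof}
A loop that acts trivially on the fiber of $\xi'$ acts trivially on the fiber of
$\xi$. So $G$ is a quotient of the monodromy group of $\xi'$, to which theorem
\ref{theorem:main} applies.
\end{proof}

\begin{corollary}
Let $\xi$ be a covering over $T^n$ with monodromy group $G$. Let $f$ be the
composition of connected coverings $T_s\to\ldots\to T_0=T^n$, where
$T_i\to T_{i-1}$ is induced from a space of dimension at most $k_i$. Then the
monodromy group of $f^*\xi$ has rank at least $\rk G-\sum k_i$.
\end{corollary}

\begin{proof}
Write $T_i=\RR^n/\Lambda_i$ with
$\ZZ^n=\Lambda_0\supset\ldots\supset\Lambda_s$. The covering $T_i\to T_{i-1}$
has monodromy group $\Lambda_{i-1}/\Lambda_i$, and its base deformation retracts
onto a torus. By theorem \ref{theorem:main} this group is generated by $k_i$
elements. Hence $\ZZ^n$ is generated by $\Lambda_s$ and $\sum k_i$ further
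elements. Now apply the monodromy representation of $\xi$. It maps $\ZZ^n$ onto
$G$ and $\Lambda_s$ onto the monodromy group of $f^*\xi$.
\end{proof}

\section{Application to Klein's resolvent problem}
\label{section:klein}

\subsection{Formulation}

We use the version of the problem in which an algebraic function is represented
by its branched covering \cite{Burda}. Varieties are complex, and Zariski open
sets are non-empty. A \textit{branched covering} over an irreducible variety $X$
is a finite morphism $X'\to X$ which maps every irreducible component of $X'$
onto $X$.

\begin{definition}
A branched covering over an irreducible variety $X$ is \textbf{rationally
induced} from a variety $Y$ if, over some Zariski open set $U\subset X$, it is a
covering dominated by $h^*\eta$. Here $h:U\to Y$ is a dominant morphism and
$\eta$ is a branched covering over $Y$.
\end{definition}

\begin{definition}
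A \textbf{tower of dimensions $k_1,\ldots,k_s$} is a sequence of branched
coverings $X_s\to\ldots\to X_0=X$ over irreducible bases $X_0,\ldots,X_{s-1}$,
in which $X_i\to X_{i-1}$ is rationally induced from a variety of dimension at
most $k_i$. It \textbf{dominates} a branched covering $\xi$ if, over some
Zariski open set, $\xi$ is a union of components of a covering dominated by
$X_s\to X$.
\end{definition}

Two classical results connect these notions with topology. By the
Andreotti--Frankel theorem, a smooth affine variety of complex dimension $k$ is
a space of dimension at most $k$ in the sense of section \ref{section:spaces}
\cite[theorem 7.2]{Milnor}. By the Riemann existence theorem, the categories of
finite \'etale coverings and of finite topological coverings of a variety are
equivalent \cite[XII, 5.1]{SGA}.

\subsection{Coverings over the algebraic torus}

\begin{theorem}[Burda]
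Let $\xi$ be a finite unramified covering over $(\CC^*)^n$ whose monodromy group
$G$ has rank $k$. Then $\xi$ is rationally induced from $(\CC^*)^k$, and from no
variety of smaller dimension. It is dominated by a tower of dimensions
$k_1,\ldots,k_s$ if and only if $\sum k_i\geq k$.
\end{theorem}

The passage to algebra follows the plan of \cite{Burda}: we extract roots of
monomials in one direction, and restrict to a compact torus in the other.

\begin{proof}
Write the monodromy representation as $M=q\circ V$, as in the proof of theorem
\ref{theorem:main}. The group $V(\ZZ^n)$ maps onto $G$, so the matrix $V$ has
rank $k$. Hence the monomial map $(y_1,\ldots,y_k):(\CC^*)^n\to(\CC^*)^k$ with
exponent matrix $V$ is onto. Let $m=|G|$, and let $X'$ be the covering over
$(\CC^*)^n$ given by the equations $w_j^m=y_j$, $1\leq j\leq k$. Every point of
its fiber has stabilizer $V^{-1}(m\ZZ^k)\subset\ker M$, so every component of
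$X'$ dominates every component of $\xi$. If $\xi$ has $c$ components, it is
dominated by $c$ disjoint copies of $X'$. Thus $\xi$ is rationally induced from
$(\CC^*)^k$.

If $\sum k_i\geq k$, extract these roots in $s$ steps, at most $k_i$ of them in
step $i$. The components obtained in any one step are isomorphic coverings, so
their union dominates each of them. Keeping one component for $i<s$, and taking
$c$ copies of the whole covering for $i=s$, we get a tower that dominates $\xi$.

Conversely, suppose that a tower of dimensions $k_1,\ldots,k_s$ dominates $\xi$.
Let $h_i$, $Y_i$, $\eta_i$ be the data for its $i$-th step. Shrink $Y_i$ so that
it is smooth and affine and $\eta_i$ is unramified. Then take a Zariski open set
$U\subset(\CC^*)^n$, with preimages $U_i\subset X_i$, so small that the
$U_i\to U_{i-1}$ are coverings, the $h_i:U_{i-1}\to Y_i$ are morphisms, and all
the dominations hold over $U$. This is possible because a proper closed subset
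of $X_{i-1}$ has a proper closed image in $(\CC^*)^n$.

Let $P$ be a non-zero polynomial vanishing outside $U$. Choose $b\in\RR^n$ whose
scalar products with the exponents of $P$ are all different. For large $t$, one
term of $P$ exceeds the sum of all the others in absolute value on the torus
$T=\{|x_j|=e^{tb_j},\ 1\leq j\leq n\}$. Hence $T\subset U$.

Choose a base point in $T$ and compatible base points in the connected spaces
$U_1,\ldots,U_{s-1}$. Put $\Gamma_i=\pi_1(U_i)\subset\pi_1(U)$ for $i<s$, and
let $\Gamma_s\subset\Gamma_{s-1}$ be the kernel of the monodromy representation
of $U_s\to U_{s-1}$. Since $h_i^*\eta_i$ dominates $U_i\to U_{i-1}$, we have
$\ker h_{i*}\subset\Gamma_i$ for $1\leq i\leq s$. Every component of $U_s$
contains a point above the base point of $U_{s-1}$, and $\Gamma_s$ fixes this
point. Therefore $\Gamma_s$ fixes a point in each orbit of $\pi_1(U)$ on the
fiber of $\xi$. As $G$ is abelian, $\Gamma_s$ fixes the whole fiber.

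Let $\Lambda_i\subset\pi_1(T)=\ZZ^n$ be the preimage of $\Gamma_i$. It has
finite index. The map from the torus $\RR^n/\Lambda_{i-1}$ to $T\subset U$ lifts
to $U_{i-1}$. Applying lemma \ref{lemma:image} to the composition of this lift
with $h_i$, and using $\ker h_{i*}\subset\Gamma_i$, we get
$\rk(\Lambda_{i-1}/\Lambda_i)\leq k_i$. Since $T$ is a deformation retract of
$(\CC^*)^n$, the group $G$ is a quotient of $\ZZ^n/\Lambda_s$. Hence
$k\leq\sum k_i$. The case $s=1$ shows that $\xi$ is not rationally induced from
a variety of dimension less than $k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Arnold}
\textsc{Arnold, V. I.}
Topological invariants of algebraic functions. II.
\textit{Funct. Anal. Appl. 4} (1970), 91--98.

\bibitem{BR}
\textsc{Buhler, J., and Reichstein, Z.}
On the essential dimension of a finite group.
\textit{Compositio Math. 106} (1997), 159--179.

\bibitem{Burda}
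\textsc{Burda, Y.}
Coverings over tori and topological approach to Klein's resolvent problem.
arXiv:1107.3444 (2011).

\bibitem{FKW}
\textsc{Farb, B., Kisin, M., and Wolfson, J.}
Essential dimension via prismatic cohomology.
arXiv:2110.05534 (2021).

\bibitem{SGA}
\textsc{Grothendieck, A.}
\textit{Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Mathematics 224. Springer, 1971.

\bibitem{Hatcher}
\textsc{Hatcher, A.}
\textit{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{Kuan}
\textsc{Kuanyshov, N.}
On the LS-category of homomorphisms of groups with torsion.
arXiv:2302.10998 (2023).

\bibitem{Milnor}
\textsc{Milnor, J.}
\textit{Morse Theory}.
Princeton University Press, 1963.

\end{thebibliography}

\end{document}
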